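\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\centerline{\bf Logistic regression with total variation regularization:}
\centerline{\bf a short proof of the sharp oracle inequality}

\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .1in

{\bf Abstract} We give a short and elementary proof of van de Geer's sharp oracle inequality for logistic regression with a total variation penalty. Cutting a vector into its level sets reduces the empirical process to sums of the noise over intervals, and these are controlled by the probability that a random walk crosses a straight line. No entropy bounds, chaining, peeling, weights or interpolating vectors are needed. The resulting inequality has small explicit constants and holds for every positive tuning parameter. It implies the original theorem once a curvature factor, dropped in the last step of the original proof, is restored. An example shows that this correction is necessary.

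\section{Introduction}\label{introduction.section}

Let $Y_1,\ldots,Y_n$, $n\ge2$, be independent with values in $\{0,1\}$, success probabilities $\theta_i^0$ and log-odds $f_i^0:=\log(\theta_i^0/(1-\theta_i^0))$. For $f\in\R^n$ put
$$R_n(f):=\frac1n\sum_{i=1}^n\Bigl(-Y_if_i+\log(1+\e^{f_i})\Bigr),\qquad \TV(f):=\sum_{i=2}^n|f_i-f_{i-1}|.$$
Given a convex set ${\cal F}\subset\R^n$ and $\lambda>0$, we study the estimator
$$\hat f:=\arg\min_{f\in{\cal F}}\bigl\{R_n(f)+\lambda\TV(f)\bigr\}.$$
Theorem 2.1 of \citet{vdG2020} compares the risk of $\hat f$, with leading constant one, to that of any bounded $\ff\in{\cal F}$. If $\ff$ has $s$ well separated jumps and $\lambda$ is suitably chosen, the remainder is of order $(s+1)\log n/n$. The proof given there is the only one we know of. It applies the entropy bound for functions of bounded variation in a weighted norm, then Dudley's integral and peeling, then a discrete product rule to remove the weights, and finally bounds an effective sparsity by means of interpolating vectors.

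The purpose of this paper is to replace these steps by one observation. The empirical process minus the increment of the penalty is at most a weighted $\ell_1$-norm, with weights given by maximal averages of the noise (Lemma \ref{level.lemma}). Such an inequality need only be checked on indicators of intervals, where it is immediate. It remains to compute the second moment of each weight and to apply a standard concentration inequality, whose short proof is included. Beyond Jensen and Markov, the only probabilistic inequalities taken for granted are Hoeffding's lemma and the maximal inequality for non-negative supermartingales.

The total variation penalty goes back to \citet{ROF1992}. For least squares loss, adaptive bounds are obtained with projection arguments in \citet{DHL2017} and \citet{OvdG2021}, and with entropy in \citet{GLCS2020}. Closest to our argument are the element-wise bounds of \citet{Zhang2019} and \citet{ZC2022}, and the min-max formulas of \citet{Chatterjee2024}, which \citet{CG2026} extend to graphs and to separable convex losses, including the logistic one. Our penalized interval averages appear in this line of work, and the case distinction in Lemma \ref{moment.lemma} is that of \citet{ZC2022}. There the averages bound the coordinates of the unconstrained estimator, through its optimality conditions. Here they bound the empirical process at every vector, which is what allows for an arbitrary convex ${\cal F}$, a misspecified oracle and leading constant one. We also use linear boundaries where \citet{ZC2022} use a law of the iterated logarithm, and so lose no logarithmic factor.

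The other ingredients are known as well. Level set decompositions are a standard tool for total variation (see \citet{Bach2013}). Summing pointwise martingale bounds is familiar from isotonic regression (\citet{Zhang2002}). The supremum $Z(c)$ of Section \ref{proof.section} is a multiple of the squared distance from the noise to a scaled subdifferential, the quantity studied by \citet{OH2016}.

Section \ref{oracle.section} contains the oracle inequality and its comparison with the original statement. Section \ref{bounded.section} adds a bound for $\|\hat f\|_\infty$. Section \ref{standard.section} presents two standard tools, and Section \ref{proof.section} proves the oracle inequality. The two side results are proved in Section \ref{side.section}.

\section{The sharp oracle inequality}\label{oracle.section}

Write $R(f):=\EE R_n(f)$ and $\epsilon:=Y-\EE Y$, so that $R_n(f)=R(f)-\epsilon^Tf/n$. An interval is a set of integers $[k:l]:=\{k,\ldots,l\}$.

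Fix $\ff\in\R^n$ and let $S=\{t_1<\cdots<t_s\}$ be the set of $k\in[2:n]$ with $\ff_k\ne\ff_{k-1}$. Put $r:=s+1$, $t_0:=1$ and $t_r:=n+1$. Then $\ff$ is constant on each of the blocks $T_j:=[t_{j-1}:t_j-1]$, $j\in[1:r]$, whose lengths are $d_j:=t_j-t_{j-1}$. The signs of the jumps are
$$q_j:={\rm sign}(\ff_{t_j}-\ff_{t_j-1}),\quad j\in[1:s],\qquad q_0:=q_r:=0 .$$
The event $\{\|\hat f\|_\infty\le B\}$ is understood to include the existence of $\hat f$.

\begin{theorem}\label{oracle.theorem}
Suppose that ${\cal F}$ is convex, $\ff\in{\cal F}$ and $\|\ff\|_\infty\le B$, and let $\kappa:=(1+\e^B)^2/\e^B$. For all $\lambda>0$ and $t>0$, with probability at least $\PP(\|\hat f\|_\infty\le B)-\exp[-t]$,
$$R(\hat f)-R(\ff)\le\frac{4\kappa}{n}\biggl(t+\sum_{j=1}^r(1+\log d_j)+\frac1{16n\lambda^2}\biggr)+\kappa n\lambda^2\sum_{j=1}^r\frac{(q_j-q_{j-1})^2}{d_j}.$$
\end{theorem}

For example, let $B$ and $t$ be fixed and $d_j\asymp n/r$ for all $j$. The bound is then of order $r\log(\e n/r)/n$ as long as $nr\lambda^2$ lies between $1/\log(\e n/r)$ and $\log(\e n/r)$.

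We now pass to the notation of \citet{vdG2020}.\footnote{We correct two misprints in its definitions. The sum in $\Delta_n^2$ runs over $d_j\ge2$, as in its Section 5.4. The signs are those of the jumps of $\ff$, as its text says, and not those of the values $\ff_{t_j}$.} Let $\nu>0$ be arbitrary. Let $A_0$ be a constant such that, for all $u>0$ and all probability measures ${\bf Q}$, the logarithm of the $u$-covering number in $L_2({\bf Q})$ of $\{g:\|g\|_\infty\le1,\ \TV(g)\le1\}$ is at most $A_0/u$. We shall only use the trivial bound $A_0\ge\log2$, which holds because for $u<1$ no single ball covers the two constant vectors $\pm1$. With $\tau:=1+t+\log(3+2\log_2n)$, define
\begin{align*}
\Delta_n^2&:=\frac4n\sum_{j:\,d_j\ge2}\bigl(\log(d_j-1)+1\bigr)+\frac sn,\\
\lambda_n(t)&:=\frac1{\sqrt n}\biggl(\frac4\nu+8\sqrt{\frac{A_0\Delta_n}n}+\frac{8\sqrt\tau}n\biggr),\\
\delta_n^2(t)&:=\biggl(4\nu A_0\Delta_n+8\sqrt{\frac\tau n}\biggr)^2+\frac{\sqrt n\,\lambda_n(t)}2\biggl(\Delta_n+2\sqrt{\frac sn}\biggr)^2,\\
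\Gamma_n^2(t)&:=\frac{\lambda_n^2(t)}{\lambda^2}\sum_{j\in J_{\rm monotone}}8(\log d_j+1)+\sum_{j\in J_{\rm change}}\frac{8n(\log d_j+2)}{d_j},
\end{align*}
where $J_{\rm monotone}:=\{j\in[2:s]:q_{j-1}=q_j\}$ and $J_{\rm change}:=[1:r]\setminus J_{\rm monotone}$. Finally, let $d_{\max}:=\max_jd_j$ and $d_*:=\min_{j\in J_{\rm change}}d_j$.

\begin{corollary}\label{oracle.corollary}
In the setting of Theorem \ref{oracle.theorem}, let $\lambda\ge\lambda_n(t)\sqrt{d_{\max}/(2n)}$. With probability at least $\PP(\|\hat f\|_\infty\le B)-\exp[-t]$,
\begin{equation}\label{original.equation}
R(\hat f)-R(\ff)\le4\kappa\delta_n^2(t)+\rho\,\frac{\lambda^2}4\Gamma_n^2(t),\qquad \rho:=\frac{2\kappa}{2+\log d_*}\le\kappa .
\end{equation}
\end{corollary}

Theorem 2.1 of \citet{vdG2020} has the same hypotheses and the same probability, and is printed with $1$ in place of $\rho$. Its proof, however, leads to $4\kappa$ in place of $\rho$. The last step, in Section 5.6 of that paper, rests on $\lambda\Gamma_n(t)x\le x^2/\mu+\mu\lambda^2\Gamma_n^2(t)/4$ with $\mu=4\kappa$, and the factor $\mu$ in the second term is left out.

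Corollary \ref{oracle.corollary} is thus stronger than what the original argument gives. It also contains the printed inequality whenever $\log d_*\ge2\kappa-2$, in particular for fixed $B$ and $d_*$ large. In full generality the printed inequality is false, and $\rho$ cannot be replaced by a factor of smaller order.

\begin{proposition}\label{example.proposition}
Fix $t$, $\nu$ and $A_0$. For all large even $n$ there are $f^0=\ff$, ${\cal F}$, $B$ and $\lambda$ satisfying the conditions of Corollary \ref{oracle.corollary} such that, for every value of $Y$,
$$\|\hat f\|_\infty\le B\qquad\mbox{and}\qquad R(\hat f)-R(\ff)\ge(1-\log2)\,n^{-1/3},$$
whereas $4\kappa\delta_n^2(t)+\lambda^2\Gamma_n^2(t)/4={\cal O}(n^{-2/3}\log n)$ and $\rho\lambda^2\Gamma_n^2(t)/4\sim16n^{-1/3}$.
\end{proposition}

\section{Bounding $\|\hat f\|_\infty$ when there is no constraint}\label{bounded.section}

If ${\cal F}$ is a closed convex subset of $[-B,B]^n$, then $\PP(\|\hat f\|_\infty\le B)=1$. For ${\cal F}=\R^n$, this probability is controlled in \citet[Theorem 3.1]{vdG2020} by a second entropy argument, assuming a bound on $\TV(f^0)$. The next result serves the same purpose and needs neither. It is not used in the proof of Theorem \ref{oracle.theorem}.

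\begin{theorem}\label{bounded.theorem}
Let ${\cal F}=\R^n$ and $\eta:=1/(1+\e^{\|f^0\|_\infty})$. Then
$$\PP\bigl(\|\hat f\|_\infty\le\|f^0\|_\infty+\log3\bigr)\ge1-2n\exp[-4\eta n\lambda]-2\exp[-n\eta^2/2].$$
\end{theorem}

\section{Two standard tools}\label{standard.section}

\begin{lemma}\label{line.lemma}
Let $W_k$ be the sum of the first $k$ terms of a fixed list of distinct coordinates of $\epsilon$. For all $x>0$ and $u>0$,
$$\PP\bigl(|W_k|>x+uk\ \mbox{for some }k\bigr)\le2\exp[-8xu].$$
\end{lemma}

{\bf Proof.} Each $\epsilon_i$ is centered and ranges over an interval of length one, so $\EE\exp[\beta\epsilon_i]\le\exp[\beta^2/8]$ for all $\beta\in\R$ (\citet{Hoeffding1963}). Hence for either sign, $\exp[8u(\pm W_k-uk)]$ is a non-negative supermartingale starting at $1$. The probability that such a process ever exceeds $a>0$ is at most $1/a$ (\citet{Ville1939}). Take $a=\exp[8xu]$. \eop

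The second tool is a form of the convex infimum convolution inequality for product measures, see \citet{Maurey1991}, \citet{Marton1996} and \citet{Samson2003}.

\begin{lemma}\label{concentration.lemma}
Let $\Psi:\R^n\to\R$ satisfy $\sup_g\{x^Tg-\Psi(g)\}<\infty$ for all $x\in\R^n$. For all $t>0$, with probability at least $1-\exp[-t]$,
$$\sup_g\bigl\{\epsilon^Tg-\Psi(g)-\tfrac12\|g\|_2^2\bigr\}\le\EE\sup_g\bigl\{\epsilon^Tg-\Psi(g)\bigr\}+t .$$
\end{lemma}

{\bf Proof.} For $k\in[0:n]$ let $G_k(g):=\epsilon^Tg-\Psi(g)-\frac12\sum_{i\le k}g_i^2$ and $F_k:=\sup_gG_k(g)$. Write $\EE_k$ for integration over $Y_k$ and $\EE_{>k}$ for integration over $Y_{k+1},\ldots,Y_n$.

Fix $k\ge1$ and all $Y_i$ with $i\ne k$, and let $m$ be the smaller of the two possible values of $F_{k-1}$. Flipping $Y_k$ changes $G_{k-1}(g)$ by $\pm g_k$, so $G_{k-1}(g)-m$ is at most $x:=\min\{F_{k-1}-m,|g_k|\}\ge0$. Therefore
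$$G_k(g)-m\le x-x^2/2\le\log(1+x)\le\log(1+F_{k-1}-m).$$
Taking the supremum over $g$, exponentiating and integrating gives
$$\EE_k\exp[F_k]\le\e^m(1+\EE_kF_{k-1}-m)\le\exp[\EE_kF_{k-1}].$$
Now let $X_k:=\EE_{>k}F_k$. Then $X_k-X_{k-1}=\EE_{>k}(F_k-\EE_kF_{k-1})$, so Jensen's inequality and the last display yield $\EE_k\exp[X_k-X_{k-1}]\le1$. Hence $\EE\exp[X_n-X_0]\le1$. Since $X_n=F_n$ and $X_0=\EE F_0$, Markov's inequality completes the proof. \eop

\section{Proof of Theorem \ref{oracle.theorem} and its corollary}\label{proof.section}

\subsection{The basic inequality}

Let $L:=n\lambda$ and
$$p(g):=\sum_{k\in[2:n]\setminus S}|g_k-g_{k-1}|+\sum_{j=1}^sq_j(g_{t_j}-g_{t_j-1}),\qquad g\in\R^n .$$
The function $p$ is positively homogeneous. Moreover $\TV(\ff+g)-\TV(\ff)\ge p(g)$, because $|x+y|-|x|\ge{\rm sign}(x)y$. For $c>0$ define the finite random variable
$$Z(c):=\sup_{g\in\R^n}\bigl\{\epsilon^Tg-Lp(g)-c\|g\|_2^2\bigr\}.$$
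The first step is the usual one for sharp oracle inequalities, and it is the only one we share with \citet{vdG2020}.

\begin{lemma}\label{basic.lemma}
If $\|\hat f\|_\infty\le B$, then $R(\hat f)-R(\ff)\le4\kappa Z(2)/n$.
\end{lemma}

{\bf Proof.} Let $h:=\hat f-\ff$ and $0<\alpha<1$. As $\hat f-\alpha h\in{\cal F}$ and $\TV$ is convex,
$$R_n(\hat f)-R_n(\hat f-\alpha h)\le\alpha\lambda\bigl(\TV(\ff)-\TV(\hat f)\bigr)\le-\alpha\lambda p(h).$$
Dividing by $\alpha$ and letting $\alpha\downarrow0$ gives $\dot R(\hat f)^Th\le\epsilon^Th/n-\lambda p(h)$, where $\dot R$ is the gradient of $R$. The second derivative of $x\mapsto\log(1+\e^x)$ is at least $1/\kappa$ on $[-B,B]$, so $R(\ff)\ge R(\hat f)-\dot R(\hat f)^Th+\|h\|_2^2/(2\kappa n)$. Together,
$$n\bigl(R(\hat f)-R(\ff)\bigr)\le\epsilon^Th-Lp(h)-\|h\|_2^2/(2\kappa).$$
Now substitute $h=4\kappa g$. \eop

\subsection{The empirical process}

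Write $\epsilon(I):=\sum_{i\in I}\epsilon_i$. Call an interval $I\subset T_j$ \emph{inner} if it contains neither endpoint of $T_j$. For $i\in T_j$ define
$$M_i:=\max_{I:\ i\in I\subset T_j}\frac{|\epsilon(I)|-2L\,\one\{I\mbox{ is inner}\}}{|I|},\qquad b_i:=\frac{L|q_j-q_{j-1}|}{d_j},$$
where the maximum is over intervals. The choice $I=T_j$ shows that $M_i\ge0$.

\begin{lemma}\label{level.lemma}
For all $g\in\R^n$,
$$\epsilon^Tg-Lp(g)\le\sum_{i=1}^n(M_i+b_i)|g_i| .$$
\end{lemma}

{\bf Proof.} Both sides are sums of contributions of the blocks, so we consider one block $T_j$ and relabel it as $[1:d]$. Its contribution to $p$ is
$$p_j(g)=\sum_{k=2}^d|g_k-g_{k-1}|+q_{j-1}g_1-q_jg_d .$$
First let $g=\pm\one_I$ for an interval $I$. Then $p_j(g)=2$ if $I$ is inner, $p_j(g)=\pm(q_{j-1}-q_j)$ if $I=[1:d]$, and $p_j(g)\ge1-1=0$ otherwise. In each case
$$\pm\epsilon(I)-Lp_j(g)\le|\epsilon(I)|-2L\,\one\{I\mbox{ is inner}\}+\sum_{i\in I}b_i\le\sum_{i\in I}(M_i+b_i),$$
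as claimed. The inequality extends to $g=\pm\one_A$ for any $A\subset[1:d]$, because both sides add up over the maximal intervals of $A$. For general $g$ and $u\in\R$, the vector $g^u$ with entries $g_i^u:=\one\{g_i>u\}-\one\{0>u\}$ is of this form, and
$$g_i=\int g_i^u\,du,\qquad|g_i|=\int|g_i^u|\,du,\qquad|g_k-g_{k-1}|=\int|g_k^u-g_{k-1}^u|\,du .$$
Integrating the inequality for $g^u$ over $u$ therefore gives the one for $g$. \eop

\begin{lemma}\label{moment.lemma}
It holds that $\EE\|M\|_2^2\le2\sum_{j=1}^r(1+\log d_j)+n/(8L^2)$.
\end{lemma}

{\bf Proof.} Again relabel a block as $[1:d]$. Suppose that $M_i>u>0$, and let $I=[k:l]\ni i$ attain the maximum. One of the following three events occurs, and Lemma \ref{line.lemma} bounds the probability of each.
\begin{itemize}
\item If $k=1$, then $|\epsilon([1:l])|>ul\ge ui/2+(u/2)l$. The probability that this happens for some $l$ is at most $2\exp[-2iu^2]$.
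\item If $l=d$, the mirror image of this argument gives $2\exp[-2(d+1-i)u^2]$.
\item If $I$ is inner, then $|\epsilon(I)|>2L+u|I|$. So $|\epsilon(I')|>L+u|I'|$ for $I'=[k:i]$ or for $I'=[i+1:l]$. The probability that this happens for some $k$ or $l$ is at most $4\exp[-8Lu]$.
\end{itemize}
Adding the three bounds and integrating, we get
$$\EE M_i^2=\int_0^\infty2u\,\PP(M_i>u)\,du\le\frac1i+\frac1{d+1-i}+\frac1{8L^2}.$$
Sum over $i$, using $\sum_{i=1}^d1/i\le1+\log d$, and then over the blocks. \eop

\subsection{Completing the proof of Theorem \ref{oracle.theorem}}

We have $M_i|g_i|\le M_i^2/2+g_i^2/2$ and $b_i|g_i|\le b_i^2/4+g_i^2$. So Lemma \ref{level.lemma} gives $Z(3/2)\le\|M\|_2^2/2+\|b\|_2^2/4$. Apply Lemma \ref{concentration.lemma} with $\Psi(g)=Lp(g)+\frac32\|g\|_2^2$, and then Lemma \ref{moment.lemma}. With probability at least $1-\exp[-t]$,
$$Z(2)\le t+\EE Z(3/2)\le t+\sum_{j=1}^r(1+\log d_j)+\frac n{16L^2}+\frac{L^2}4\sum_{j=1}^r\frac{(q_j-q_{j-1})^2}{d_j}.$$
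Since $L=n\lambda$, the theorem follows from Lemma \ref{basic.lemma}. \eop

\subsection{Proof of Corollary \ref{oracle.corollary}}

This is a comparison of constants. Let $D:=n\Delta_n^2$, so that $D\ge1$ because $n\ge2$. We have $1+\log d\le2+\log(d-1)$ for $d\ge2$, and at most $s+1$ blocks have length one. Hence
$$r\le\sum_{j=1}^r(1+\log d_j)\le D+1\le2D .$$
From $\lambda_n^2(t)\ge16/(\nu^2n)$ and $d_{\max}\ge n/r$ we get $n\lambda^2\ge8/(\nu^2r)$. Therefore
$$t+\sum_{j=1}^r(1+\log d_j)+\frac1{16n\lambda^2}\le t+\Bigl(2+\frac{\nu^2}{64}\Bigr)D\le t+\Bigl(\frac2\nu+7\nu^2\Bigr)D\le n\delta_n^2(t).$$
The second inequality is seen by treating $\nu\le1$ and $\nu>1$ separately, and the third uses $16A_0^2\ge16(\log2)^2>7$. Finally, $(q_j-q_{j-1})^2$ vanishes on $J_{\rm monotone}$, while on $J_{\rm change}$ we have $\kappa(q_j-q_{j-1})^2\le4\kappa\le2\rho(\log d_j+2)$. So the last term in Theorem \ref{oracle.theorem} is at most $\rho\lambda^2\Gamma_n^2(t)/4$. \eop

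\section{Proofs of Proposition \ref{example.proposition} and Theorem \ref{bounded.theorem}}\label{side.section}

\subsection{Proof of Proposition \ref{example.proposition}}

Let $n\ge64$ be even, and let $\sigma_i:=-1$ for $i\le n/2$ and $\sigma_i:=1$ for $i>n/2$. Take
$$\lambda:=n^{-1/3},\quad B:=\log(1/\lambda-1),\quad{\cal F}:=\{x\sigma:0\le x\le B\},\quad f^0:=\ff:=B\sigma .$$
Then $\|\hat f\|_\infty\le B$ always. We have $\kappa=1/(\lambda(1-\lambda))$, $d_1=d_2=n/2$, $\Gamma_n^2(t)=32(\log(n/2)+2)$, $\delta_n^2(t)={\cal O}(\log n/n)$ and $\lambda_n(t)={\cal O}(n^{-1/2})$. This gives the condition on $\lambda$ for large $n$, as well as the two asymptotic statements.

Let $V\ge0$ be the fraction of indices $i$ with $2Y_i-1\ne\sigma_i$, so that $\EE V=\lambda$. Then
$$R_n(x\sigma)=\log(1+\e^{-x})+Vx,\qquad\TV(x\sigma)=2x .$$
The penalized criterion thus has derivative $V+2\lambda-1/(1+\e^x)$ in $x$. At its minimizer $\hat x$, either this derivative is non-positive or $\hat x=0$. In both cases $\hat\pi:=1/(1+\e^{\hat x})\ge2\lambda$. Now
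$$R(\hat f)-R(\ff)=\lambda\log\frac\lambda{\hat\pi}+(1-\lambda)\log\frac{1-\lambda}{1-\hat\pi}$$
is increasing in $\hat\pi\ge\lambda$. Its value at $\hat\pi=2\lambda$ is at least $-\lambda\log2+\lambda$, by $\log z\ge1-1/z$ applied to the second term. \eop

\subsection{Proof of Theorem \ref{bounded.theorem}}

Apply Lemma \ref{line.lemma} with $(x,u)=(L,\eta/2)$ from each of the $n$ starting points, and once more with $(x,u)=(n\eta/4,\eta/4)$. With the stated probability, all intervals $I\subset[1:n]$ satisfy
$$|\epsilon(I)|\le\eta|I|/2+L\,\one\{I\ne[1:n]\}.$$
We work on this event. Since $\eta\le\theta_i^0\le1-\eta$, the case $I=[1:n]$ shows that $Y$ has both a zero and a one. The penalized criterion then has bounded sublevel sets, so $\hat f$ exists.

We now perturb $\hat f$ on a plateau, as in \citet{ZC2022}. Let $a:=\max_i\hat f_i$, and let $I$ be a maximal interval on which $\hat f=a$. Lowering $\hat f$ on $I$ by a small $\alpha>0$ reduces its total variation by at least $\alpha\one\{I\ne[1:n]\}$. The optimality of $\hat f$ therefore gives
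$$|I|\frac{\e^a}{1+\e^a}\le\sum_{i\in I}Y_i-L\,\one\{I\ne[1:n]\}\le|I|(1-\eta/2).$$
Hence $\e^a\le2/\eta-1\le3\e^{\|f^0\|_\infty}$. The minimum of $\hat f$ is treated symmetrically. \eop

\end{document}
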